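\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Sch}{\mathbf{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
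\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Borel--Weil--Bott vanishing and Coxeter matroids]{Borel--Weil--Bott vanishing, torus orbits in isotropic Grassmannians and Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berget and Fink proved that Schur functors of the dual tautological bundle have no higher cohomology on any torus orbit closure in a Grassmannian. They asked for an extension to Coxeter matroids of other types. We show that in each of the types $B$, $C$ and $D$ this vanishing holds for all normalized orbit closures of isotropic $k$-planes, in all ambient dimensions, if and only if $k\le 3$. For a general orbit it holds in every isotropic Grassmannian except the spinor varieties $\OG(n,2n)$ with $n\ge 4$, where it fails. The answer is governed by the base locus of a system of reducible quadrics attached to the subspace. We also obtain counterexamples in types $E$ and $F$.
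\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this paper are complex. Let $\cS$ be the tautological subbundle on the Grassmannian $\Gr(k,N)$, and let $\Sch^\lambda$ be the Schur functor of a partition $\lambda$. By the Borel--Weil--Bott theorem, $\Sch^\lambda\cS^\vee$ has no higher cohomology. Berget and Fink found that this remains true on every orbit closure of the diagonal torus.

\begin{theorem}[Berget--Fink \cite{BF}]\label{th-BF}
If $Y\subset\Gr(k,N)$ is the closure of a $(\C^*)^N$-orbit, then $H^i(Y,\Sch^\lambda\cS^\vee)=0$ for all $i>0$ and all partitions $\lambda$.
\end{theorem}

It follows that the character of $H^0(Y,\Sch^\lambda\cS^\vee)$ depends only on the matroid of the orbit. Their proof shows that matrix orbit closures have rational singularities, using Brion's theorem on multiplicity-free varieties (\cite{Brion}). Related vanishing theorems were later obtained for tautological bundles of matroids in \cite{Eur} and for line bundles on wonderful varieties in \cite{EFL}. All of these results belong to type $A$.

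Torus orbits in other flag varieties give rise to the Coxeter matroids of Gelfand and Serganova (\cite{GS,BGW}). In the introduction to \cite{BF}, Berget and Fink pose the problem of generalizing Theorem \ref{th-BF} to this setting. For the classical groups their statement has a direct analogue, which we now formulate.

Let $V=\C^N$, where $N=2n$ or $N=2n+1$. Index the coordinates $x_a$ by $a\in\{1,\bar1,\dots,n,\bar n\}$, together with $a=0$ when $N$ is odd. We call $V$ \emph{orthogonal} if it carries the quadratic form $\sum_i x_ix_{\bar i}$, with $x_0^2$ added when $N$ is odd. We call it \emph{symplectic} if $N=2n$ and it carries the form $\sum_i x_i\wedge x_{\bar i}$. The maximal torus $T=(\C^*)^n$ multiplies $x_i$ by $t_i$, multiplies $x_{\bar i}$ by $t_i^{-1}$, and fixes $x_0$.

For a $k$-dimensional subspace $L\subset V$, let $Y_L$ be the normalization of the closure of $T\cdot L$ in $\Gr(k,N)$. We normalize because, outside type $A$, orbit closures need not be normal (\cite{CK}). We say that $L$ has the \emph{vanishing property} if
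$$H^i(Y_L,\Sch^\lambda\cS^\vee)=0\quad\text{for all } i>0 \text{ and all partitions }\lambda.$$

\begin{problem}\label{problem}
In which orthogonal and symplectic Grassmannians does every isotropic subspace $L$ have the vanishing property? In which does a general one have it?
\end{problem}

For maximal isotropic subspaces, Chern classes and Euler characteristics of such bundles are studied in \cite{EFLS,ELS}. We do not know of earlier work on the individual cohomology groups in Problem \ref{problem}.

\subsection{The quadrics of a subspace}
Let $l_a\in L^*$ be the restriction of $x_a$ to $L$, and put $l_0=0$ if $N$ is even.

\begin{definition}
The \emph{quadrics of $L$} are the nonzero forms among
$$l_1l_{\bar1},\ \dots,\ l_nl_{\bar n},\ l_0^2.$$
The \emph{base locus} $B_L\subset\PP(L)$ is the set of their common zeros.
\end{definition}

Thus $B_L$ is the union of the spaces $\PP(L\cap F)$, where $F$ runs over the $2^n$ maximal isotropic coordinate subspaces. Call a subset of $\{1,\bar1,\dots,n,\bar n\}$ \emph{admissible} if it contains no pair $\{i,\bar i\}$. For isotropic $L$, the bases of its Coxeter matroid are the admissible sets $I$ such that $(l_a)_{a\in I}$ is a basis of $L^*$. If every admissible $n$-set contains a basis, then $B_L$ is empty. The converse holds when $N$ is even.

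\subsection{Main results}
Our first result shows that Theorem \ref{th-BF} extends to the other classical types exactly up to rank three. Part (a) is proved in Section \ref{sec-three}, and parts (b) and (c) in Section \ref{sec-nonvanishing}.

\begin{theorem}\label{th-main}
With notation as above, the following hold.
\begin{itemize}
\item[(a)] Every subspace $L\subset V$ of dimension at most $3$ has the vanishing property.
\item[(b)] If $V$ is orthogonal and $4\le k\le n$, there is an isotropic $k$-plane $L$ with $H^1(Y_L,\Sym^2\cS^\vee)\ne0$.
\item[(c)] If $V$ is symplectic, $4\le k\le n$ and $n\ge6$, there is an isotropic $k$-plane $L$ with $H^1(Y_L,\Sym^2\cS^\vee)\ne0$.
\end{itemize}
\end{theorem}

\begin{remark}
This answers the first question in Problem \ref{problem} for every orthogonal Grassmannian and for all but three symplectic ones. We do not decide the symplectic cases $(k,n)=(4,4),(4,5),(5,5)$.
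\end{remark}

In any rank, vanishing follows from the condition on the Coxeter matroid described above (Section \ref{sec-linear}).

\begin{theorem}\label{th-free}
If $B_L=\emptyset$, then $L$ has the vanishing property.
\end{theorem}

The next theorem answers the second question in all cases (Section \ref{sec-nonvanishing}).

\begin{theorem}\label{th-general}
A general isotropic $k$-plane $L\subset V$ has the vanishing property unless $V$ is orthogonal, $N=2n$ and $k=n\ge4$. In that case
$$\dim H^1(Y_L,\Sym^2\cS^\vee)=2^{n-1}-\binom n2-1>0.$$
\end{theorem}

The proofs express the cohomology in terms of ideal sheaves on a wonderful variety of the linear space $L^k$. Apart from powers of the ideal of the quadrics, only line bundles of generalized permutohedra occur, and these are controlled by a theorem of Eur, Fink and Larson. In rank three, what remains is an interpolation problem for the base points of a system of conics. In rank four, the eight base points of a net of quadrics produce cohomology by the Cayley--Bacharach theorem.

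Finally, in Section \ref{sec-extensions} we translate these results into statements on singularities of matrix orbit closures, and we prove the following.

\begin{corollary}\label{cor-groups}
Let $G$ be a simply connected simple group of type $B_n$ $(n\ge3)$, $C_n$ $(n\ge6)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$ or $F_4$. Then some irreducible, globally generated homogeneous bundle on a flag variety of $G$ has nonzero $H^1$ on the normalization of a torus orbit closure.
\end{corollary}

\bigskip
\noindent{\bf Notation:}
\begin{itemize}
\item $J_L$, the set of indices $a$ with $l_a\ne0$. The \emph{matroid of $L$} is that of the vectors $(l_a)_{a\in J_L}$.
\item $W$, a wonderful variety over $\PP(L^\rho)$, and $\cO_W(1)$, the pull-back of the hyperplane bundle.
\item $R=\bigoplus_m R_m$, the ring of polynomials on $L^\rho$, so that $R_m=H^0(W,\cO_W(m))$.
\item $\mathcal F\mathcal G\subset\cO_W(m+m')$, the product of subsheaves $\mathcal F\subset\cO_W(m)$ and $\mathcal G\subset\cO_W(m')$.
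\item A sheaf is \emph{acyclic} if its cohomology vanishes in positive degrees.
\end{itemize}

\section{Permutohedral sheaves on a wonderful variety}\label{sec-wonderful}
In this section we collect the facts on hyperplane arrangements that we need. Let $\cH$ be a finite set of pairwise non-proportional nonzero linear forms spanning $L^*$, and let $\rho\ge1$. The forms
$$z_{\ell,c}(u_1,\dots,u_\rho)=\ell(u_c),\qquad \ell\in\cH,\ 1\le c\le\rho,$$
define a hyperplane arrangement in $L^\rho$. Let $W$ be its wonderful variety (\cite{DP}). It is obtained from $\PP(L^\rho)$ by blowing up, in order of increasing dimension, the strict transforms of the $\PP(K)$, where $K$ runs over the nonzero proper intersections of hyperplanes.

The variety $W$ is smooth and projective. The divisors $D_K$ corresponding to these subspaces have simple normal crossings, and two of them meet only if their subspaces are nested. The divisor of the section $z_{\ell,c}$ of $\cO_W(1)$ is the sum of the $D_K$ such that $z_{\ell,c}$ vanishes on $K$.

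Recall that a \emph{generalized permutohedron} is a lattice polytope whose edges are parallel to differences of standard basis vectors.

\begin{definition}[Permutohedral sheaf]
A subsheaf of $\cO_W(m)$ is \emph{permutohedral} if it is generated by the monomials $z^y$, where $y$ runs over the lattice points of a generalized permutohedron in $\R_{\ge0}^{\cH\times\{1,\dots,\rho\}}$ with coordinate sum $m$.
\end{definition}

Such a sheaf is invertible, being the restriction of the nef line bundle of the polytope on the permutohedral toric variety. The following is contained in parts (1) and (2) of the first main theorem of \cite{EFL}.

\begin{theorem}[Eur--Fink--Larson]\label{th-EFL}
A permutohedral sheaf is acyclic, and its global sections are spanned by the monomials in its definition.
\end{theorem}

Every lattice point of a Minkowski sum of generalized permutohedra is a sum of lattice points of the summands (\cite[Corollary 46.2c]{Schrijver}). So if $\cP$ and $\cP'$ are permutohedral, then $\cP\cP'$ is permutohedral and
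\begin{equation}\label{equ-mult}
H^0(W,\cP\cP')=H^0(W,\cP)\cdot H^0(W,\cP').
\end{equation}

For a nonempty subset $F\subset\cH$, let $\fp_F\subset\cO_W(1)$ be generated by all $z_{\ell,c}$ with $\ell\in F$. This is the permutohedral sheaf of a simplex, and $\fp_\cH=\cO_W(1)$. The subspaces $K$ with $D_K$ through a given point form a chain, and each $z_{\ell,c}$ vanishes on an initial segment of this chain. Hence
\begin{equation}\label{equ-p}
\fp_F=\cO_W(1)\Big(-\sum D_K\Big),
\end{equation}
where the sum is over those $K$ on which every $z_{\ell,c}$ with $\ell\in F$ vanishes. We write $\fp_\ell$ for $\fp_{\{\ell\}}$.

\section{From the torus orbit to a linear space}\label{sec-linear}
In this section and the next, $L$ need not be isotropic.

Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z^n$, and put $\varepsilon_{\bar i}=-\varepsilon_i$ and $\varepsilon_0=0$. Let $\Gamma\subset\Z^{n+1}$ be the lattice generated by the vectors $\chi_a=(\varepsilon_a,1)$ for $a\in J_L$. The torus $\TT$ with character lattice $\Gamma$ is the group of diagonal transformations of $\C^{J_L}$ generated by $T$ and the scalars.

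Choose a smooth projective toric variety $X$ for $\TT/\C^*$ such that $\tau\mapsto\tau L$ extends to a morphism $\pi:X\to Y_L$. We also write $\cS$ for the pull-back of the tautological bundle to $X$.

\begin{lemma}\label{lem-XY}
For a vector bundle $\cE$ on $Y_L$, the space $H^i(Y_L,\cE)$ is a direct summand of $H^i(X,\pi^*\cE)$. The two are equal if the matroid of $L$ is connected.
\end{lemma}
\begin{proof}
Factor $\pi$ as a toric morphism $X\to Y'$ with connected fibers followed by a finite toric morphism $Y'\to Y_L$. The derived push-forward of $\cO_X$ to $Y'$ is $\cO_{Y'}$ (see \cite[Section 9.2]{CLS}). The trace splits $\cO_{Y_L}$ off the push-forward of $\cO_{Y'}$, which gives the first claim. If the matroid is connected, the only diagonal transformations of $\C^{J_L}$ preserving $L$ are the scalars. Then $\pi$ is birational and $Y'=Y_L$.
\end{proof}

Let $\cH$ consist of the nonzero $l_a$, taken once up to scalars, and let $W$ be as in Section \ref{sec-wonderful}. Write $\fp_a$ for the sheaf of the form proportional to $l_a$, with $\fp_a=0$ if $l_a=0$. Put
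$$\fa=\fp_0^2+\sum_{i=1}^n\fp_i\fp_{\bar i}\subset\cO_W(2).$$
For $j\in\frac12\Z_{\ge0}$, let $\fa^{(j)}\subset\cO_W(2j)$ be the sheaf of sections $f$ such that $f^2$ is integral over $\fa^{2j}$. We set $\fa^{(0)}=\cO_W$.

\begin{definition}[Weights of $L$]
A \emph{weight} of $L$ is a pair $(\omega,j)$ with the following properties.
\begin{itemize}
\item $\omega\in\Z_{\ge0}^{J_L\setminus\{0\}}$, and $\omega_i$, $\omega_{\bar i}$ are never both positive.
\item $j\in\frac12\Z_{\ge0}$. It is an integer if $l_0=0$, and it is zero if $L$ has no quadrics.
\end{itemize}
Its \emph{degree} is $\sum_a\omega_a+2j$. We write $\fp^\omega$ for the permutohedral sheaf $\prod_a\fp_a^{\omega_a}$.
\end{definition}

Computing cohomology one weight at a time on a quotient by the torus is a standard method for varieties with torus action (\cite{AH,LS}). It is also used in \cite{BF}. We give the argument in the form we need.

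\begin{proposition}\label{prop-reduction}
For all $i,m\ge0$ we have
$$H^i\big(X,\Sym^m((\cS^\vee)^{\oplus\rho})\big)\cong\bigoplus_{(\omega,j)}H^i(W,\fp^\omega\fa^{(j)}),$$
where the sum is over the weights of $L$ of degree $m$.
\end{proposition}
\begin{proof}
For $\gamma\in\Gamma$, let $|\gamma|$ be its last coordinate. Consider the sheaf of normal algebras $\mathcal R=\bigoplus_{\gamma\in\Gamma}\cO_W(|\gamma|)e^\gamma$. Let $\cB\subset\mathcal R$ be the subalgebra generated by the $\fp_ae^{\chi_a}$, and let $\cA$ be its integral closure in $\mathcal R$. This is a $\Gamma$-graded algebra, and it is the normalization of $\cB$.

We first find the graded pieces of $\cA$. They vanish outside the cone spanned by the $\chi_a$, $a\in J_L$. Let $\gamma=\sum y_a\chi_a$ be a point of $\Gamma$ in this cone, where $y_a\ge0$ and $y_a=0$ for $a\notin J_L$. Put
$$s_i=\min(y_i,y_{\bar i}),\qquad \omega_i=y_i-s_i,\qquad \omega_{\bar i}=y_{\bar i}-s_i,\qquad j=\tfrac12y_0+\sum_i s_i.$$
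The first $n$ coordinates of $\gamma$ determine $\omega$, and $|\gamma|=\sum\omega_a+2j$. If $l_0=0$, every vector in $\Gamma$ has even coordinate sum, so $j$ is an integer. This gives a bijection between the points of $\Gamma$ in the cone and the weights of $L$.

Applying the same computation to integer exponents gives $\cB_{2s\gamma}=(\fp^{2\omega}\fa^{2j})^s$ for $s\ge1$. Now $fe^\gamma$ is integral over $\cB$ if and only if its square is. This happens if and only if $f^2$ is integral over $\fp^{2\omega}\fa^{2j}$. Since $\fp^\omega$ is invertible and $W$ is normal, we conclude that $\cA_\gamma=\fp^\omega\fa^{(j)}$.

Let $M=\Spec_W\cA$. By \eqref{equ-p}, in suitable local coordinates on $W$ each nonzero $\fp_a$ is generated by a monomial. So $M$ is locally \'etale over a normal toric variety, and it has rational singularities. The global sections $l_a(u_c)e^{\chi_a}$ generate $\cB$. They therefore define a finite map $M\to W\times V^\rho$, and $M$ is proper over $V^\rho$.

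Let $M'$ be the total space of $\cS^{\oplus\rho}$ over $X$. It is smooth and proper over $V^\rho$. Both $M$ and $M'$ are birational to $(\TT\times L^\rho)/\C^*$, where $s\cdot(\tau,u)=(s^{-1}\tau,su)$. In both cases the map to $V^\rho$ is $(\tau,u)\mapsto\tau u$. Take a $\TT$-equivariant resolution of the closure of the common open set in $M\times_{V^\rho}M'$. It is proper and birational over both $M$ and $M'$. Hence $H^i(M,\cO_M)\cong H^i(M',\cO_{M'})$ equivariantly. Comparing the parts of degree $m$ for the scalars gives the claim.
\end{proof}

By the Cauchy formula, every nonzero $\Sch^\lambda\cS^\vee$ is a summand of $\Sym((\cS^\vee)^{\oplus k})$. Together with Lemma \ref{lem-XY} this gives the following.

\begin{corollary}\label{cor-criterion}
Take $\rho=k$. If $\fp^\omega\fa^{(j)}$ is acyclic for every weight $(\omega,j)$, then $L$ has the vanishing property.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th-free}]
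Consider a point of $W$ over $[u_1:\dots:u_k]$, and choose $c$ with $u_c\ne0$. Some quadric of $L$ is nonzero at $u_c$, so $\fa$ has a section that does not vanish at this point. Thus $\fa=\cO_W(2)$, and $\fp^\omega\fa^{(j)}=\fp^\omega(2j)$ is permutohedral. Now apply Theorem \ref{th-EFL} and Corollary \ref{cor-criterion}.
\end{proof}

\begin{remark}\label{rem-stable}
Enlarging $V$ by new coordinates that vanish on $L$ changes neither $Y_L$ nor $\cS$. Suppose we then add to $L$ the basis vector of a new coordinate $x_i$, $i\neq0$. This does not change $Y_L$, adds a trivial summand to $\cS$, and preserves isotropy. Since $\Sch^\lambda\cS^\vee$ is a summand of $\Sch^\lambda(\cS^\vee\oplus\cO)$, nonvanishing of $H^i(Y_L,\Sch^\lambda\cS^\vee)$ is inherited by the enlarged subspace.
\end{remark}

\section{Vanishing in rank three}\label{sec-three}
In this section we prove Theorem \ref{th-main}(a). By Remark \ref{rem-stable} we may assume $k=3$, and we take $\rho=3$. If $L$ has no quadrics, all weights have $j=0$, and Theorem \ref{th-EFL} and Corollary \ref{cor-criterion} apply directly. So we assume that the quadrics of $L$ define a nonempty set $\mathcal C$ of conics in the plane $\PP(L)$. Each of them is a sum of two lines of $\cH$. It is enough to prove the following.

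\begin{proposition}\label{prop-three}
Let $\cP$ be permutohedral and let $m\ge0$ be an integer, with $m$ even if $l_0=0$. Then $\cP\fa^{(m/2)}$ is acyclic.
\end{proposition}

For the rest of the section we fix such an $m$ and put $r=\lfloor m/2\rfloor$.

\subsection{The sheaves $\fa^{(j)}$}
Given a boundary divisor $D_K$, consider the lines $\ell\in\cH$ such that $z_{\ell,1}$, $z_{\ell,2}$, $z_{\ell,3}$ all vanish on $K$. This set is empty, or it is a single line $t$, or it consists of all lines of $\cH$ through an intersection point $p$ of the arrangement. Let $H_t$ and $E_p$ be the sums of the $D_K$ of the second and third kinds, respectively.

Along a chain of subspaces these sets of lines are nested. So each point of $W$ lies on at most one $H_t$ and at most one $E_p$, and if it lies on both then $p\in t$. Let $\fq_p=\fp_F$, where $F$ is the set of lines of $\cH$ through $p$. By \eqref{equ-p} we have
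$$\fq_p=\cO_W(1)(-E_p),\qquad \fp_t=\cO_W(1)\Big(-H_t-\sum_{p\in t}E_p\Big).$$
Let $h$ and $e$ be local equations for $H_t$ and $E_p$, where $p\in t$ and either equation may be a unit. Then $\fa$ is locally generated by the elements
\begin{equation}\label{equ-local}
h^{\mu_t(C)}e^{\mu_p(C)},\qquad C\in\mathcal C.
\end{equation}
Here $\mu_t(C)$ and $\mu_p(C)$ are the multiplicities of $C$ along $t$ and at $p$, so that $0\le\mu_t(C)\le\mu_p(C)\le2$.

\begin{lemma}\label{lem-easy}
If the conics in $\mathcal C$ have a common line or a common singular point, then $\fa^{(m/2)}$ is permutohedral.
\end{lemma}
\begin{proof}
Suppose $t$ is a common line, and let $F$ be the set of residual lines. Then $\fa=\fp_t\fp_F$ is invertible, so $\fa^{(r)}=\fa^r$. If $m$ is odd, then $\mathcal C$ contains the double line $l_0^2=0$, and hence $t\in F$. In this case $\fa=\cO_W(2)(-D-D')$, where $D'\le D$ are the reduced divisors of $\fp_F$ and $\fp_t$ in \eqref{equ-p}. Rounding up the orders of vanishing gives $\fa^{(m/2)}=\fa^r\fp_t$.

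Suppose instead that there is no common line and that all the conics are singular at $p$. There is no other base point $p'$, since the line $pp'$ would then be common. By \eqref{equ-local} we have $\fa=\fq_p^2$, and so $\fa^{(m/2)}=\fq_p^m$.
\end{proof}

From now on we assume that the conics have no common line and no common singular point. Then $B_L$ is a finite set of intersection points of the arrangement. We say that $p\in B_L$ has \emph{tangent} $t$ if $t$ passes through $p$ and is a component of every conic in $\mathcal C$ that is smooth at $p$. A base point has at most one tangent.

Let $Z\subset\PP(L)$ be the scheme supported on $B_L$ that has length two along the tangent where there is one, and is reduced elsewhere. Every conic in $\mathcal C$ contains $Z$. The linear system spanned by $\mathcal C$ has no fixed component, so B\'ezout's theorem gives:
\begin{equation}\label{equ-Z}
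\text{$Z$ has length at most $4$, and no line contains a subscheme of $Z$ of length $3$.}
\end{equation}
In particular, if $m$ is odd then $|B_L|\le2$, because $B_L$ lies on the line $l_0=0$.

For $p\in B_L$, define $\fb_p\subset\cO_W(m)$ by
$$\fb_p=\begin{cases}\fq_p^{\,m-r}(r)&\text{if $p$ has no tangent,}\\[2pt]
\fq_p^{\,m-2r}\big(\fq_p^2+\fp_t(1)\big)^r&\text{if $p$ has tangent $t$.}\end{cases}$$
The quotient $\cO_W(m)/\fb_p$ is supported on $E_p$.

\begin{lemma}\label{lem-intersection}
We have $\fa^{(m/2)}=\bigcap_{p\in B_L}\fb_p$.
\end{lemma}
\begin{proof}
We use \eqref{equ-local}. For each $t$ there is a conic with $\mu_t=0$. Hence $\fa$ is the unit ideal away from the $E_p$ with $p\in B_L$.

Let $p\in B_L$ and $p\in t$. If $t$ is not a tangent of $p$, some conic has $(\mu_t,\mu_p)=(0,1)$. Then $\fa=(e)$ locally, and both sides equal $(e^{m-r})$.

If $t$ is the tangent of $p$, the pairs $(0,2)$ and $(1,1)$ occur and $(0,1)$ does not. Then $\fa=e\,(e,h)$ locally. The functions $e$ and $h$ are squarefree monomials in disjoint sets of local coordinates. So $f$ lies in $e^a(e,h)^b$ if and only if it vanishes to order at least $a$ along each component of $E_p$, and to order at least $a+b$ along each component of $E_p\cap H_t$. In particular these ideals are integrally closed. It follows that $f^2\in e^m(e,h)^m$ if and only if $f\in e^{m-r}(e,h)^r$, which is the local form of $\fb_p$.
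\end{proof}

\begin{lemma}\label{lem-one-point}
If $\cP$ is permutohedral, then $\cP\fb_p$ is acyclic.
\end{lemma}
\begin{proof}
If $p$ has no tangent, $\cP\fb_p$ is permutohedral. Otherwise put $\mathcal F=\fq_p^2$, $\mathcal G=\fp_t(1)$ and $\mathcal N=\fq_p\fp_t$. We have $\fp_t=\fq_p(-D)$ for an effective divisor $D$ that has no component in common with $E_p$. The sheaves $\mathcal F$, $\mathcal G$, $\mathcal N$ are the twists of $\fq_p(1)$ by $-E_p$, $-D$ and $-E_p-D$. The usual resolution of a power of an ideal generated by two coprime elements gives the exact sequence
$$0\to\bigoplus_{i=0}^{r-1}\mathcal N\mathcal F^i\mathcal G^{r-1-i}\to\bigoplus_{i=0}^{r}\mathcal F^i\mathcal G^{r-i}\to(\mathcal F+\mathcal G)^r\to0.$$
After tensoring with $\cP\fq_p^{m-2r}$, the first two terms are sums of permutohedral sheaves. They are acyclic, and hence so is the third.
\end{proof}

\subsection{An interpolation lemma}
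For a point or line $s\subset\PP(L)$, let $I_s\subset R$ be the ideal generated by the forms $\ell(u_c)$, where $\ell\in L^*$ vanishes on $s$. For $p\in B_L$, let $U_p\subset R_m$ be the degree $m$ part of the ideal
$$I_p^{\,m-r}\ \text{ if $p$ has no tangent},\qquad I_p^{\,m-2r}(I_p^2+I_t)^r\ \text{ if $p$ has tangent $t$}.$$
Then $U_p\subset H^0(W,\fb_p)$. The spaces $U_p$ depend only on $Z$ and $m$.

\begin{lemma}\label{lem-interpolation}
The map $R_m\to\bigoplus_{p\in B_L}R_m/U_p$ is surjective.
\end{lemma}
\begin{proof}
Coordinates $x,y,z$ on $L$ give variables $x_c,y_c,z_c$ of $R$, for $c=1,2,3$. For a monomial $\mu$, let $d_y(\mu)$ and $d_z(\mu)$ be its total degrees in the $y_c$ and in the $z_c$. There is nothing to prove if $|B_L|\le1$.

Suppose $B_L=\{p,p'\}$. By \eqref{equ-Z} we can choose coordinates so that $p=(0:0:1)$, $p'=(0:1:0)$, and the tangents, where they exist, are $y=0$ and $z=0$. Let $\mu$ be a monomial of degree $m$ with $s=d_z(\mu)\le d_y(\mu)$. Then $s\le r$ and $\mu\in I_{\{y=0\}}^{\,s}I_p^{\,m-2s}$. So $\mu\in U_p$, whether or not $p$ has a tangent. Symmetrically, $\mu\in U_{p'}$ if $d_y(\mu)\le d_z(\mu)$. Hence $U_p+U_{p'}=R_m$, which proves this case.

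Suppose $|B_L|\ge3$, so that $m=2r$. If $Z$ has length three, add a general reduced point to it. This preserves \eqref{equ-Z} and only strengthens the claim. Then $Z$ is a disjoint union of two schemes $Z'$ and $Z''$ of length two. Let $U'$ and $U''$ be the intersections of the $U_p$ over the points of $Z'$ and of $Z''$. By the cases already treated, it is enough to show that $U'+U''=R_m$.

The lines spanned by $Z'$ and $Z''$ are distinct and meet outside $Z$, by \eqref{equ-Z}. So in suitable coordinates
$$Z'=\{y=x(x-\epsilon z)=0\},\qquad Z''=\{z=x(x-\delta y)=0\}.$$
By rescaling $y$ and $z$ we can make $|\epsilon|$ and $|\delta|$ as small as we like.

Let $\mu$ be a monomial of degree $2r$ with $d_z(\mu)\le d_y(\mu)$. Pair each of its $z$-variables with a $y$-variable, and pair the remaining variables arbitrarily. This writes $\mu$ as a product of $r$ quadratic monomials, each divisible by some $y_c$ or of the form $x_cx_{c'}$. Let $\tilde\mu$ be obtained by replacing each factor of the second kind with $x_c(x_{c'}-\epsilon z_{c'})$.

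If $\epsilon\ne0$, each of the $r$ factors of $\tilde\mu$ lies in $I_p$ for both points $p$ of $Z'$, so $\tilde\mu\in U'$. If $\epsilon=0$, then $\tilde\mu=\mu\in U'$, as we saw above. For the monomials with $d_y(\mu)<d_z(\mu)$, construct $\tilde\mu\in U''$ in the same way using $\delta$.

The $\tilde\mu$ depend polynomially on $(\epsilon,\delta)$, and at $(0,0)$ they form the monomial basis of $R_m$. So they form a basis for all small $\epsilon$ and $\delta$. Thus $U'+U''=R_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-three}]
By Lemma \ref{lem-easy} we may assume that the conics have no common line and no common singular point. Put $\cQ_p=\cP(m)/\cP\fb_p$. By Theorem \ref{th-EFL} and Lemma \ref{lem-one-point}, this sheaf is acyclic and
$$H^0(W,\cQ_p)=H^0(W,\cP(m))/H^0(W,\cP\fb_p).$$
The $\cQ_p$ have disjoint supports, so Lemma \ref{lem-intersection} gives the exact sequence
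$$0\to\cP\fa^{(m/2)}\to\cP(m)\to\bigoplus_{p\in B_L}\cQ_p\to0.$$
It remains to show that the map on the right is surjective on global sections.

Lemma \ref{lem-interpolation} gives $R_m=U_p+\bigcap_{p'\ne p}U_{p'}$ for each $p$. Multiplying by $H^0(W,\cP)$ and using \eqref{equ-mult}, we obtain
$$H^0(W,\cP(m))=H^0(W,\cP\fb_p)+\bigcap_{p'\ne p}H^0(W,\cP\fb_{p'}).$$
So the image contains each summand $H^0(W,\cQ_p)$, as required.
\end{proof}

\section{Nonvanishing in higher rank}\label{sec-nonvanishing}
We now take $\rho=1$ in Proposition \ref{prop-reduction}. The only possible weight of degree two with $j=1$ is $(0,1)$. Hence, if $L$ has a quadric and its matroid is connected,
\begin{equation}\label{equ-sym2}
H^1(W,\fa^{(1)})\ \text{ is a direct summand of }\ H^1(Y_L,\Sym^2\cS^\vee).
\end{equation}
If $l_0=0$ the two spaces are equal, since the other weights of degree two have $j=0$ and give permutohedral sheaves.

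We use the following form of the Cayley--Bacharach theorem (see \cite{EGH}). Suppose $d\ge3$ quadrics in $\PP^d$ meet in exactly $2^d$ distinct points. Then a quadric through all but one of these points passes through the last.

\begin{proposition}\label{prop-CB}
Suppose $k\geq 2$ and the matroid of $L$ is connected. Suppose also that $B_L$ has an isolated point $p$ such that every quadric containing $B_L\setminus\{p\}$ contains $p$. Then $H^1(Y_L,\Sym^2\cS^\vee)\ne0$.
\end{proposition}
\begin{proof}
The push-forward of $\fa^{(1)}$ to $\PP(L)$ is $\cI(2)$ for an ideal sheaf $\cI$. This ideal contains the quadrics of $L$. Its sections vanish on $B_L$, because all sections of $\fa$ vanish at the points of $W$ over $B_L$. So the zero set of $\cI$ is $B_L$.

Since $p$ is isolated, $(\cO/\cI)(2)$ has a section that is a unit at $p$ and zero elsewhere. By assumption this section is not the restriction of a quadric. Hence $H^1(\PP(L),\cI(2))\ne0$. This group injects into $H^1(W,\fa^{(1)})$ by the Leray spectral sequence, and \eqref{equ-sym2} completes the proof.
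\end{proof}

\subsection{Orthogonal Grassmannians and general orbits}
\begin{proof}[Proof of Theorem \ref{th-general}]
Suppose first that we are not in the orthogonal case with $N=2n$ and $k=n$. Then the isotropic Grassmannian is irreducible. Each maximal isotropic coordinate subspace $F$ meets some isotropic $k$-plane trivially, for instance one inside the opposite coordinate subspace. So a general $L$ meets every such $F$ trivially, and Theorem \ref{th-free} applies.

In the remaining case, Theorem \ref{th-main}(a) covers $n\le3$, so let $n\ge4$. After exchanging $x_n$ and $x_{\bar n}$ if necessary, $L$ is given by $x_{\bar i}=\sum_sA_{is}x_s$ for a general skew-symmetric matrix $A$. Its matroid is connected, because all off-diagonal entries of $A$ are nonzero.

For $I\subset\{1,\dots,n\}$, let $F_I$ be defined by $x_i=0$ for $i\notin I$ and $x_{\bar i}=0$ for $i\in I$. Then $L\cap F_I$ is the kernel of the principal submatrix $A_I$. This kernel is zero if $|I|$ is even. If $|I|$ is odd, it is spanned by a vector of Pfaffians whose support is exactly $I$. Thus $B_L$ consists of $2^{n-1}$ distinct points.

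Since $\sum_il_il_{\bar i}=0$, these points are cut out by $n-1$ quadrics in $\PP(L)=\PP^{n-1}$. By B\'ezout's theorem they form a reduced complete intersection, with ideal sheaf $\cI$. Each point is an intersection of hyperplanes of $\cH$, so $W$ dominates the blow-up of $B_L$. Hence $\fa^{(1)}=\fa=\cI\cdot\cO_W(2)$ has the same cohomology as $\cI(2)$. As $h^0(\cI(2))=n-1$, we obtain
$$\dim H^1(Y_L,\Sym^2\cS^\vee)=h^1(\cI(2))=2^{n-1}-\binom{n+1}{2}+(n-1)=2^{n-1}-\binom n2-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(b)]
Take a general isotropic $4$-plane in $\C^8$, and apply Theorem \ref{th-general} and Remark \ref{rem-stable}.
\end{proof}

\subsection{Symplectic Grassmannians}
\begin{proof}[Proof of Theorem \ref{th-main}(c)]
By Remark \ref{rem-stable}, it is enough to treat $n=6$ and $k=4,5,6$. Choose linear forms $a_1,a_2,a_3,b_1,b_2,b_3$ on $L_4=\C^4$, any four of which are independent. Embed $L_4$ in $\C^{12}$ by
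$$x_i=x_{\overline{i+3}}=a_i,\qquad x_{\bar i}=x_{i+3}=b_i,\qquad i=1,2,3.$$
The symplectic form restricts to $\sum_i(a_i\wedge b_i+b_i\wedge a_i)=0$, so $L_4$ is isotropic. Its matroid is the uniform matroid $U_{4,6}$ with every element doubled, which is connected.

The quadrics $a_1b_1$, $a_2b_2$, $a_3b_3$ meet in eight distinct points of $\PP(L_4)$. Let $p$ be the point $a_1=a_2=a_3=0$, and let $F$ be the Lagrangian subspace
$$x_1=x_2=x_3=x_{\bar4}=x_{\bar5}=x_{\bar6}=0.$$
Then $\PP(L_4\cap F)=\{p\}$, and the other six coordinates are nonzero at $p$.

Since the matroid is connected, for each nonempty proper set $I$ of coordinates the projection of $L_4$ to $\C^I$ contains a vector $v_I\notin L_4$. Lagrangian subspaces $L_6\supset L_4$ correspond to Lagrangian planes in the four-dimensional symplectic space $L_4^\perp/L_4$. Choose a general one. Then $L_6$ contains none of the finitely many $v_I$. Moreover, $L_6/L_4$ meets the image of $F\cap L_4^\perp$ trivially, because this image is isotropic. It follows that $L_6\cap F=L_4\cap F$.

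Let $L$ be any $k$-plane with $L_4\subset L\subset L_6$. It is not preserved by any of the coordinate projections above, so its matroid is connected. Near $p$ the set $B_L$ coincides with $\PP(L\cap F)=\{p\}$, so $p$ is isolated. Finally, $B_L$ contains the eight points, and by the Cayley--Bacharach theorem in $\PP(L_4)$ a quadric through the other seven passes through $p$. The claim follows from Proposition \ref{prop-CB}.
\end{proof}

\section{Matrix orbit closures and exceptional groups}\label{sec-extensions}
The \emph{matrix orbit closure} of a $k$-plane $L$ is the closure $M_L$ of $T\cdot L^k$ in $V^k$. It is the closure of the $(\GL_k\times T)$-orbit of any matrix with row space $L$. In type $A$ such varieties have rational singularities (\cite{BF}). The following observation, made there in type $A$, turns Theorems \ref{th-main}, \ref{th-free} and \ref{th-general} into statements about $M_L$.

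\begin{proposition}
The normalization of $M_L$ has rational singularities if and only if $L$ has the vanishing property.
\end{proposition}
\begin{proof}
The total space of $\cS^{\oplus k}$ over $Y_L$ has rational singularities, and it is proper and birational over the normalization of $M_L$. This normalization is affine, so it has rational singularities if and only if $\Sym((\cS^\vee)^{\oplus k})$ is acyclic on $Y_L$. Now use the Cauchy formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-groups}]
The bundle $\Sym^2\cS^\vee$ is irreducible, homogeneous and globally generated. So Theorem \ref{th-main} covers type $D_4$ and types $C_n$ with $n\ge6$.

For type $B_3$, take the quadric $Q\subset\PP^6$. A general orbit closure $Y$ is defined by equations $x_ix_{\bar i}=c_ix_0^2$ for $i=1,2,3$. It is normal, because the semigroup generated by the $(\varepsilon_a,1)$ is saturated. It is also a complete intersection of two quadrics in $Q$. Let $\cE$ be the irreducible bundle of the dominant weight $(1,1,1)$, and consider the Koszul resolution
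$$0\to\cE(-4)\to\cE(-2)^{\oplus2}\to\cE\to\cE|_Y\to0.$$
Add the half-sum of positive roots $(\frac52,\frac32,\frac12)$ to the weights of $\cE(-2)$ and $\cE(-4)$. This gives $(\frac32,\frac52,\frac32)$, which is singular, and $(-\frac12,\frac52,\frac32)$, which is regular of index three. By Bott's theorem, $\cE$ is acyclic, $\cE(-2)$ has no cohomology, and $H^1(Y,\cE)\cong H^3(Q,\cE(-4))\ne0$.

Every other group $G$ in the list has a Dynkin subdiagram of type $B_3$ or $D_4$. Let $G'$ be the corresponding subgroup, and let $G'/P'$ and $\lambda'$ be the flag variety and the dominant weight found above. Let $P\subset G$ be the maximal parabolic subgroup of the same node as $P'$, and extend $\lambda'$ by zero on the other nodes to a dominant weight $\lambda$.

Then $G'/P'\subset G/P$, and the maximal tori of $G$ and $G'$ have the same orbits on this subvariety. The unipotent radical of $P'$ lies in that of $P$. Hence the restriction of the irreducible bundle of weight $\lambda$ to $G'/P'$ is completely reducible, and the bundle of weight $\lambda'$ is one of its summands. This proves the corollary.
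\end{proof}

\end{document}
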